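\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\title{A short proof of the invariance of winding homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dout}{d_{\mathrm{out}}}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Winding homology, defined by D.~Kutluay, is a triply graded categorification of the Turaev polynomial of knotoids in $S^2$. We give a short, self-contained proof of its invariance, valid for multi-knotoids and over any commutative ring. One cancellation lemma handles all three Reidemeister moves, and the argument never asks how the strands are joined outside the disk of the move.
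\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}
Knotoids, due to Turaev~\cite{Turaev}, are knot diagrams with two loose ends, taken up to Reidemeister moves that stay clear of the ends. For knotoids in $S^2$, Turaev refined the Jones polynomial by a variable $u$, which records how the open component of a state winds around the ends. Kutluay~\cite{Kutluay} lifted this polynomial to a triply graded homology, in the way that Khovanov~\cite{Khovanov} had lifted the Jones polynomial. The main result of~\cite{Kutluay} is that this \emph{winding homology} is an invariant of multi-knotoids.

The proof in~\cite{Kutluay}, which is the only one we know of, works with individual generators and cancels arrows between them in a prescribed order. It treats five ways of closing up the second Reidemeister move, and uses a symbolic notation to cover the thirty-five ways of closing up the third. The $u$-grading is then checked against the possible positions of an auxiliary arc.

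In this paper, we replace that analysis by three observations.
\begin{itemize}
\item[i.] The $u$-grading of a state is a homology class in the twice-punctured sphere. It can therefore be dealt with once, before any move is considered.
\item[ii.] In each Reidemeister move, exactly one smoothing of the local picture contains a circle. A saddle joining this circle to an arc is a merge or a split, whatever lies outside. These are the only saddles we need to evaluate.
\item[iii.] Cancelling at this circle leaves the complex of the simpler diagram for the first two moves. For the third move it leaves a five-term complex, which is the same for both sides.
\end{itemize}
No invariance theorem is quoted, and we use no cobordism relations, Gaussian elimination or explicit homotopies.

The ingredients have well-known precedents. Removing an acyclic subcomplex and an acyclic quotient is Bar-Natan's method for links~\cite[Section 3.5]{BN02}, following~\cite{Khovanov}. Working inside the disk of the move comes from~\cite{BN05}, and proving the third move by reducing both sides to one complex comes from~\cite{BN07}. The five-term complex is the familiar reduced complex of the half twist on three strands; compare~\cite{Rouquier}. Saddles that preserve the number of components, and gradings of topological origin, occur in the work of Asaeda, Przytycki and Sikora~\cite{APS} and of Manturov~\cite{Manturov}. The last remark of~\cite[Section 4]{Kutluay} already points out that the $u$-grading survives the moves because edge maps and small circles do not affect it. Our contribution is to arrange these ideas so that a single lemma gives the whole theorem.

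\subsection{Organization}
Section~\ref{sec.knotoids} recalls knotoids and describes the $u$-grading. In Section~\ref{sec.homology}, we construct the chain complex and state the theorem. Section~\ref{sec.invariance} contains its proof.

\section{Knotoids and the $u$-grading}\label{sec.knotoids}

\subsection{Knotoids}
A \emph{multi-knotoid diagram} $K$ is a generic immersion in $S^2$ of one oriented segment and finitely many oriented circles, with over/under data at the double points. The segment runs from the \emph{leg} to the \emph{head}. Let $Y$ be the complement of these two points in $S^2$. A \emph{multi-knotoid} is a class of diagrams under isotopy of $S^2$ and Reidemeister moves performed in disks contained in $Y$. It is a \emph{knotoid} if there are no circles. We write $n_\pm$ for the numbers of positive and negative crossings of $K$.

Every crossing has a $0$-smoothing and a $1$-smoothing, namely Kauffman's $A$- and $B$-smoothings. The one that respects the orientation is the $0$-smoothing at a positive crossing and the $1$-smoothing at a negative one. A \emph{state} $s$ is the result of smoothing all crossings, and $\|s\|$ is the number of $1$-smoothings used. A state consists of circles and one segment $k_s$, which we orient from the leg to the head.

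Changing one smoothing is a \emph{saddle}. It replaces two arcs in a small disk, and is of one of three kinds.
\begin{itemize}
\item[i.] If the arcs lie on different components, the saddle \emph{merges} them. Its reverse is a split.
\item[ii.] If they lie on one component and are antiparallel when that component is oriented, the saddle \emph{splits} it into two components, which inherit the orientation.
\item[iii.] If they lie on one component and are parallel, the number of components does not change. The saddle is then called an \emph{anticurl}.
\end{itemize}
An anticurl can occur only on the segment. Indeed, if both arcs lie on a circle, the strip between them lies on one side of that circle, so they are antiparallel.

\subsection{The $u$-grading}
A \emph{shortcut} is a generic arc $\alpha$ from the leg to the head. Using algebraic intersection numbers, put
\[
\mu(s)=k_s\cdot\alpha-K\cdot\alpha .
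\]
The formula makes sense for any crossingless diagram $s$ that agrees with $K$ near the leg and the head. (It makes no difference below whether or not the closed components of $K$ are counted in $K\cdot\alpha$.)

\begin{lem}\label{lem.mu}
The number $\mu(s)$ is independent of $\alpha$. Orient the circles of $s$ arbitrarily. Then $\mu(s)$ is unchanged when $s$ or $K$ is altered inside a disk in $Y$, provided that the orientations outside the disk are kept. In particular, merges and splits preserve $\mu$.
\end{lem}

\begin{proof}
The group $H_1(Y)$ is generated by a small loop around the leg, so intersection with any shortcut gives the same isomorphism $H_1(Y)\cong\Z$. Since $k_s$ and $K$ agree near their ends, $k_s-K$ is a cycle in $Y$, and $\mu(s)$ is its class. A circle of $s$ misses the arc $k_s$ from the leg to the head, so its class is zero. Hence $\mu(s)$ is the class of $s-K$. The alterations in the statement add to $s-K$ a cycle lying in a disk, and such a cycle is null-homologous. A split is one of these alterations, and a merge is the reverse of a split.
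\end{proof}

\section{Winding homology}\label{sec.homology}

We recall the construction of~\cite{Kutluay}, over a commutative ring $R$ in place of $\Q$.

\subsection{Chain groups}
Let $\A=R[X]/(X^2)$, with $\deg 1=1$ and $\deg X=-1$. For a state $s$, let $V(s)$ be the tensor product of one copy of $\A$ for each circle and one copy of $X\A$ for the segment. Let $\V_s$ be the free $R$-module on the crossings that are $1$-smoothed in $s$. Set
\[
C(K)=\bigoplus_s V(s)\otimes\bigwedge\nolimits^{\|s\|}\V_s .
\]
If $v\in V(s)$ is homogeneous, the homological, $q$- and $u$-gradings of $v\otimes x$ are
\begin{equation}\label{equ.gradings}
i=\|s\|-n_-,\qquad j=\deg v+\|s\|+n_+-2n_-+1,\qquad k=\mu(s).
\end{equation}

\subsection{Differentials}
Let $m$ be the multiplication of $\A$, and define $\Delta\colon\A\to\A\otimes\A$ by
\[
\Delta(1)=1\otimes X+X\otimes 1,\qquad \Delta(X)=X\otimes X .
\]
Both maps have degree $-1$. They are associative and commutative, respectively coassociative and cocommutative, and they satisfy the Frobenius identity $(m\otimes\id)(\id\otimes\Delta)=\Delta m$. They restrict to maps $\A\otimes X\A\to X\A$ and $X\A\to\A\otimes X\A$.

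The saddle $s\to s'$ at a crossing $c$ gives an \emph{edge map} $f_c\colon V(s)\to V(s')$. It is $m$ for a merge and $\Delta$ for a split, tensored with the identity on the other components, and it is $0$ for an anticurl. For $v\in V(s)$, define
\begin{equation}\label{equ.d}
d(v\otimes x)=\sum_{c\text{ is $0$-smoothed in }s} f_c(v)\otimes(c\wedge x).
\end{equation}
By Lemma~\ref{lem.mu}, every nonzero edge map preserves $\mu$. Thus $d$ has degree $(1,0,0)$. The next lemma shows that $d^2=0$.

\begin{lem}\label{lem.faces}
If $c\neq c'$ are both $0$-smoothed in $s$, then $f_{c'}f_c=f_cf_{c'}$ on $V(s)$.
\end{lem}

\begin{proof}
Discard the components that meet neither crossing. If no component meets both, the two maps act on different tensor factors and commute. Otherwise, in either order, the second saddle involves a component produced by the first. Let $p$ and $p'$ be the numbers of components before and after the two saddles. They do not depend on the order.

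Suppose that an anticurl occurs in one order, so that this composite is zero. If $p-p'$ is odd, an anticurl occurs in the other order too. If $p-p'$ is even, both saddles of the first order are anticurls, so the segment is the only component. The other composite is then a map $X\A\to X\A$ of degree $-2$, and is zero.

If no anticurl occurs, each composite is one of
\[
m(m\otimes\id),\qquad (\Delta\otimes\id)\Delta,\qquad (m\otimes\id)(\id\otimes\Delta)=\Delta m,\qquad m\Delta,
\]
according as $(p,p')$ is $(3,1)$, $(1,3)$, $(2,2)$ or $(1,1)$. These maps are symmetric in their inputs and in their outputs, so the two composites agree.
\end{proof}

\subsection{Homology}
The homology $H(K)=\bigoplus H^k_{i,j}(K)$ of $C(K)$ is the \emph{winding homology} of $K$. For $R=\Q$, the following is the main theorem of~\cite{Kutluay}.

\begin{thm}\label{thm.main}
If two diagrams $K$ and $K'$ represent the same oriented multi-knotoid in $S^2$, then $H^k_{i,j}(K)\cong H^k_{i,j}(K')$ for all $i,j,k$.
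\end{thm}

\section{Invariance of \texorpdfstring{$H(K)$}{H(K)}}\label{sec.invariance}

\subsection{Independence of the choices}
The shortcut is irrelevant by Lemma~\ref{lem.mu}. Formula~\eqref{equ.d} does not refer to an ordering of the crossings; an ordering merely selects a generator of each exterior power. An isotopy of $S^2$ carries the whole construction along. Only the Reidemeister moves remain.

\subsection{Cancellation at a circle}
Let $K$ and $K'$ differ by a Reidemeister move in a disk $B\subset Y$, where $K$ has at least as many crossings as $K'$. By Lemma~\ref{lem.mu}, they define the same function $\mu$.

Let $a$ be a crossingless tangle in $B$ with the same boundary as $K\cap B$. Put $a$ in place of $K\cap B$, and apply the construction of Section~\ref{sec.homology} to the crossings outside $B$. This gives a complex $([a],\dout)$, graded by the number of $1$-smoothings, by $\deg$, and by $\mu$. By Lemma~\ref{lem.faces}, a saddle inside $B$ induces a chain map between such complexes. We need two facts about them.

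\smallskip
\noindent\textbf{(A)} \emph{If $a$ has no circles, then $[a]$ depends only on how $a$ pairs the boundary points. The map induced by a saddle between two such tangles depends only on the two pairings.}

Indeed, the components of a state are identified by their parts outside $B$, and $\mu$ is unaffected by Lemma~\ref{lem.mu}. An edge map is determined by the components that the saddle involves, before and after. For a saddle between two pairings, these are the components containing the pairs that change.

\smallskip
\noindent\textbf{(B)} \emph{If $a$ is a pairing $b$ together with one circle, then $[a]=P\otimes\A$, where $P=[b]$. Define chain maps $\iota\colon P\to P\otimes\A$ and $\epsilon\colon P\otimes\A\to P$ by}
\[
\iota(v)=v\otimes 1,\qquad \epsilon(v\otimes 1)=0,\qquad \epsilon(v\otimes X)=v .
\]
\emph{A saddle joining the circle to an arc of $b$ induces $m\colon P\otimes\A\to P$, its reverse induces $\Delta\colon P\to P\otimes\A$, and}
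\begin{equation}\label{equ.unit}
m\iota=\id,\qquad \epsilon\Delta=\id,\qquad \ker\epsilon=\iota P .
\end{equation}

Indeed, the circle is a separate component of every state. It is not touched by $\dout$, and it does not affect $\mu$. For the same reason the saddle is always a merge. The identities~\eqref{equ.unit} are immediate from the formulas for $m$ and $\Delta$.

\smallskip
Now consider the cube of smoothings of $K\cap B$. Let $D^r$ be the direct sum of the complexes $[a]$ over the vertices with $r$ ones. Writing the crossings of $B$ first in each wedge product, we have
\[
C(K)=\bigoplus_r D^r,\qquad d=\partial+(-1)^r\dout\quad\text{on } D^r,
\]
where $\partial\colon D^r\to D^{r+1}$ is the part of~\eqref{equ.d} coming from the crossings in $B$. We have $\partial^2=0$ and $\partial\dout=\dout\partial$.

As we shall see, in each move exactly one vertex $\tau$ of this cube contains a circle, and it contains only one. The saddles at $\tau$ are therefore as in (B). Write the summand at $\tau$ as $P\otimes\A\subset D^r$, and extend $\epsilon$ by zero to the other summands of $C(K)$. Put
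\[
U=\begin{cases}\iota P\oplus\partial\iota P&\text{if an edge leaves }\tau,\\ 0&\text{otherwise,}\end{cases}
\qquad
W=\begin{cases}\ker\epsilon\cap\ker\epsilon\partial&\text{if an edge enters }\tau,\\ C(K)&\text{otherwise.}\end{cases}
\]

\begin{lem}\label{lem.cancel}
The modules $U\subset W$ are triply graded subcomplexes of $C(K)$, and $H(K)\cong H(W/U)$ as triply graded modules.
\end{lem}

\begin{proof}
The maps $\iota$, $\epsilon$ and $\partial$ are homogeneous and commute with $\dout$, and $\partial^2=0$. So $U$ and $W$ are graded subcomplexes. We have $U\subset W$ because $\epsilon\iota=0$ and $\epsilon$ vanishes on $D^{r+1}$.

If an edge leaves $\tau$, one component of $\partial\iota$ is $\pm m\iota=\pm\id$. Then $\partial\iota$ is injective, and $U$ is the cone of the isomorphism $\partial\colon\iota P\to\partial\iota P$.

If an edge enters $\tau$, one component of $\epsilon\partial$ is $\pm\epsilon\Delta=\pm\id$. Then $\epsilon\partial$ is onto $P$, and $C(K)/W$ is the cone of the isomorphism $\partial\colon D^{r-1}/\ker\epsilon\partial\to D^r/\ker\epsilon$.

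Thus $U$ and $C(K)/W$ are always acyclic, and the maps $C(K)\hookleftarrow W\twoheadrightarrow W/U$ induce isomorphisms on homology.
\end{proof}

It remains to read off $W/U$. For the first two moves, it will be a copy of $[K'\cap B]$ lying in $D^r$, with a label of degree $\ell$ on the circle ($\ell=0$ if there is no circle). Put $\delta_\pm=n_\pm(K)-n_\pm(K')$. By~\eqref{equ.gradings}, this copy is $C(K')$, up to the overall sign of the differential, with gradings shifted by
\begin{equation}\label{equ.shift}
(\,r-\delta_-,\ \ r+\ell+\delta_+-2\delta_-,\ \ 0\,).
\end{equation}

\subsection{Invariance under the Reidemeister move I}
Let $P=[K'\cap B]$. The circle appears in the smoothing of the curl that respects the orientation.

For a positive curl the cube is $P\otimes\A\xrightarrow{m}P$. Here $W=C(K)$ and $U=\iota P\oplus D^1$, so $W/U=P\otimes X$. Thus $(r,\ell,\delta_+,\delta_-)=(0,-1,1,0)$.

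For a negative curl the cube is $P\xrightarrow{\Delta}P\otimes\A$. Here $U=0$, and $W=P\otimes 1$ because $\epsilon\Delta=\id$. Thus $(r,\ell,\delta_+,\delta_-)=(1,1,0,1)$.

In both cases the shift~\eqref{equ.shift} vanishes.

\subsection{Invariance under the Reidemeister move II}
We use braid notation for unoriented tangles. Let $I$ be the trivial tangle, and let $\sigma_i$ be the crossing of strands $i$ and $i+1$ whose $0$-smoothing is $I$. Its $1$-smoothing, a cup and a cap, is denoted $e_i$. For $\sigma_i^{-1}$ the two smoothings are exchanged. The tangle $e_ie_i$ is $e_i$ together with a circle.

Up to rotation of $B$, the move replaces $\sigma_1\sigma_1^{-1}$ by $I$. With $P=[e_1]$, the cube is
\[
P\longrightarrow (P\otimes\A)\oplus[I]\longrightarrow P .
\]
By~\eqref{equ.unit}, $W=\iota P\oplus[I]\oplus D^2$ and $U=\iota P\oplus D^2$, so $W/U=[I]$. The two crossings have opposite signs for any orientation. Thus $(r,\ell,\delta_+,\delta_-)=(1,0,1,1)$, and the shift~\eqref{equ.shift} vanishes.

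\subsection{Invariance under the Reidemeister move III}
The top, middle and bottom strands can meet $\partial B$ in two cyclic orders. Hence, up to rotation of $B$, the move exchanges either $\beta=\sigma_1\sigma_2\sigma_1$ and $\beta'=\sigma_2\sigma_1\sigma_2$, or their inverses. The second version follows from the first and move II, by
\[
\beta^{-1}\leftrightarrow\beta^{-1}\beta'\beta'^{-1}\leftrightarrow\beta^{-1}\beta\beta'^{-1}\leftrightarrow\beta'^{-1}.
\]
So let $K\cap B=\beta$, with crossings $c_1,c_2,c_3$ in order, and let $K'\cap B=\beta'$. Since $e_1e_2e_1$ is the pairing $e_1$, the smoothings of $\beta$ are
\[
\begin{array}{c|ccc|ccc|c}
000&100&010&001&110&101&011&111\\ \hline
I&e_1&e_2&e_1&e_1e_2&e_1\sqcup\bigcirc&e_2e_1&e_1
\end{array}
\]
Thus $\tau=101$ and $P=[e_1]$. By (A), the saddles define unambiguous maps
\[
f_i\colon[I]\to[e_i],\qquad g_i\colon[e_i]\to[e_1e_2],\qquad h_i\colon[e_i]\to[e_2e_1]\qquad(i=1,2).
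\]
Let $\Delta$ and $\Delta'$ be the maps along the two edges entering $\tau$. For $v\in[I]$, $x,z\in[e_1]$ and $y\in[e_2]$, formula~\eqref{equ.d} reads
\begin{align*}
\partial v&=(f_1v)\,c_1+(f_2v)\,c_2+(f_1v)\,c_3,\\
\partial(x\,c_1+y\,c_2+z\,c_3)&=(g_2y-g_1x)\,c_1\wedge c_2+(\Delta'z-\Delta x)\,c_1\wedge c_3+(h_2y-h_1z)\,c_3\wedge c_2 .
\end{align*}
By~\eqref{equ.unit}, $\epsilon\partial(x\,c_1+y\,c_2+z\,c_3)=z-x$. So passing to $W$ imposes $z=x$ in $D^1$, and replaces the summand at $\tau$ by $\iota P$. Dividing by $U=\iota P\oplus D^3$ then removes the vertices $101$ and $111$. Therefore $W/U$ is the total complex of
\begin{equation}\label{equ.five}
[I]\xrightarrow{\ \left(\begin{smallmatrix}f_1\\ f_2\end{smallmatrix}\right)\ }[e_1]\oplus[e_2]\xrightarrow{\ \left(\begin{smallmatrix}-g_1&g_2\\ -h_1&h_2\end{smallmatrix}\right)\ }[e_1e_2]\oplus[e_2e_1].
\end{equation}

The same computation applies to $\beta'$, with $e_1$ and $e_2$ exchanged. This exchanges $f_1$ with $f_2$, $g_1$ with $h_2$, and $g_2$ with $h_1$. After reordering the summands, the result is~\eqref{equ.five} with the second arrow negated. Multiplication by $-1$ on the last term is thus an isomorphism between the two reduced complexes. It preserves the gradings~\eqref{equ.gradings}, since $K$ and $K'$ have the same $n_+$, $n_-$ and $\mu$. Lemma~\ref{lem.cancel} gives $H(K)\cong H(K')$, and Theorem~\ref{thm.main} is proved.\qed

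\begin{rem}
The chain homotopy type of $C(K)$ is an invariant as well. For $R=\Z$ and fixed $(j,k)$, we have a bounded complex of finitely generated free abelian groups, and such a complex is determined up to homotopy equivalence by its homology. Tensoring with $R$ gives the general case.
\end{rem}

\begin{thebibliography}{9}

\bibitem{APS}
M.~M. Asaeda, J.~H. Przytycki and A.~S. Sikora, \emph{Categorification of the Kauffman bracket skein module of $I$-bundles over surfaces}, Algebr. Geom. Topol. \textbf{4} (2004), 1177--1210.

\bibitem{BN02}
D.~Bar-Natan, \emph{On Khovanov's categorification of the Jones polynomial}, Algebr. Geom. Topol. \textbf{2} (2002), 337--370.

\bibitem{BN05}
D.~Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. \textbf{9} (2005), 1443--1499.

\bibitem{BN07}
D.~Bar-Natan, \emph{Fast Khovanov homology computations}, J. Knot Theory Ramifications \textbf{16} (2007), 243--255.

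\bibitem{Khovanov}
M.~Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. \textbf{101} (2000), 359--426.

\bibitem{Kutluay}
D.~Kutluay, \emph{Winding homology of knotoids}, arXiv:2002.07871.

\bibitem{Manturov}
V.~O. Manturov, \emph{Additional gradings in Khovanov homology}, arXiv:0710.3741.

\bibitem{Rouquier}
R.~Rouquier, \emph{Categorification of the braid groups}, arXiv:math/0409593.

\bibitem{Turaev}
V.~Turaev, \emph{Knotoids}, Osaka J. Math. \textbf{49} (2012), 195--223.

\end{thebibliography}

\end{document}
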